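\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\m}{\mathcal}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Intersection Theorems for Large Partition Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of set partitions is called $t$-intersecting if the meet of any two of its members has rank at least $t$. We prove that for all sufficiently large $k$ and all $k<n\le k^2/\log^5k$, every largest $1$-intersecting family of partitions of $\{1,\ldots,n\}$ into $k$ blocks consists of the partitions that join two fixed points and the partitions that have a block of size larger than $k$. For $n\le 2k-1$, this proves Czabarka's conjecture, up to finitely many cases. We also locate the value of $t$ at which stars cease to be extremal, which is logarithmic in $k$, and prove an asymptotic analogue of the Complete Intersection Theorem for $t=O(\log k)$.
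\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A family of sets is \emph{$t$-intersecting} if every two of its members have at least $t$ common elements. Erd\H{o}s, Ko and Rado~\cite{EKR} showed that over a large ground set, no $t$-intersecting family of $r$-sets is larger than a star, which consists of all $r$-sets through $t$ fixed points. Frankl~\cite{F78} and Wilson~\cite{W84} found the exact range in which stars are optimal, and the Complete Intersection Theorem of Ahlswede and Khachatrian~\cite{AK} gives the maximum for all values of the parameters. Recently, Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} proved such a theorem for all large symmetric groups.

The question makes sense in any ranked lattice: how many elements of a given rank can have pairwise meets of rank at least $t$? For subspaces, it was answered by Frankl and Wilson~\cite{FW}. We study it in the lattice $\Pi_n$ of partitions of $[n]=\{1,\ldots,n\}$. Here $P\le P'$ means that $P$ refines $P'$, the meet $P\wedge P'$ is the coarsest common refinement, and a partition with $k$ blocks has rank $\rk P=n-k$. Let $\Pi_{n,k}$ be the set of partitions with $k$ blocks. Its size is the Stirling number $S(n,k)$.

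A family $\m F\subset\Pi_n$ is \emph{$t$-intersecting} if $\rk(P\wedge P')\ge t$ for all $P,P'\in\m F$, including $P=P'$. For $t=1$ we call it \emph{intersecting}; this means that for any two members, some pair of points lies in a common block of both. A \emph{$t$-star} is a family $\{P\in\Pi_{n,k}:P\ge T\}$ with $\rk T=t$. Every $t$-star has size $S(n-t,k)$. The following conjecture appeared in the 2000 survey of P.~L.~Erd\H{o}s and Sz\'ekely~\cite{ES}.

\begin{conj}[Czabarka]\label{conj}
If $k<n\le 2k-1$, then every intersecting family in $\Pi_{n,k}$ has at most $S(n-1,k)$ members.
\end{conj}

The range cannot be enlarged. A partition with a block of size larger than $k$ intersects every member of $\Pi_{n,k}$, and such partitions exist as soon as $n\ge 2k$.

Most work on partitions concerns a different notion, in which members must share whole blocks; see~\cite{ES,KR,Kup,MM,WL}. For partitions into blocks of equal size, Meagher and Moura~\cite{MM} made a conjecture related to Conjecture~\ref{conj}, and Kupavskii~\cite{Kup} proved it when the number of blocks is sufficiently large. The closest earlier work is that of Cao, Liao and Zhang~\cite{CLZ}. They proved the bound of Conjecture~\ref{conj} in a linear range, namely when $n$ is at least a constant multiple of the rank $n-k$, whereas the conjecture asks only for $n>2(n-k)$. Under further restrictions, they also obtained results for general $t$ and a Hilton--Milner type theorem.

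\subsection{Our results}
Our main theorem proves Conjecture~\ref{conj} for large $k$, and gives the exact answer far beyond the conjectured range. Logarithms are natural unless a base is shown.

\begin{thm}\label{thm:main}
There exists $k_0$ such that for all $k\ge k_0$ and $k<n\le k^2/\log^5k$, the largest intersecting families in $\Pi_{n,k}$ are exactly the families
\[
\{P\in\Pi_{n,k}:\ u,v\text{ lie in one block of }P,\text{ or }P\text{ has a block of size}>k\},
\]
where $u\ne v$. In particular, Conjecture~\ref{conj} holds for all $k\ge k_0$, with equality only for stars.
\end{thm}

Thus only finitely many cases of the conjecture remain; we do not compute $k_0$. For $n>k^2$, the whole of $\Pi_{n,k}$ is intersecting, so the theorem covers the non-trivial range of $n$ up to a polylogarithmic factor.

For general $t$, stars compete with the families
\[
\m F_{n,k,t,a}=\{P\in\Pi_{n,k}:\ [t+a^2]\text{ meets at most }a\text{ blocks of }P\},\qquad t+a^2\le n.
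\]
These are $t$-intersecting, since the meet of two members cuts $[t+a^2]$ into at most $a^2$ parts. The case $a=1$ is a star.

\begin{thm}\label{thm:t}
For every $\eta>0$ there exists $k_0$ such that the following holds for all $k\ge k_0$ and $t\ge1$. If $k+t+2\le n\le 2k+t-2$ and
\begin{equation}\label{eq:threshold}
2^{t+3}S(n-t-2,k)\le(1-\eta)S(n-t,k),
\end{equation}
then the largest $t$-intersecting families in $\Pi_{n,k}$ are exactly the $t$-stars.
\end{thm}

Both upper bounds are sharp. If $n\ge 2k+t-1$, then a partition with $k-1$ singletons $t$-intersects every member of $\Pi_{n,k}$, so stars are not maximal. If $2^{t+3}S(n-t-2,k)\ge(1+\eta)S(n-t,k)$ and $k$ is large, then $\m F_{n,k,t,2}$ is larger than a star, by~\eqref{eq:lower} below. The transition occurs between $t=2\log_2k-O(1)$ and $t=4\log_2k$.

The last result goes past this transition. Given $X\subset[n]$ and a partition $T$ of $[n]\setminus X$ with $|X|+\rk T=t+a^2$, let $\m E(X,T,a)$ consist of all $P\in\Pi_{n,k}$ such that $P\ge T$ and $X$ meets at most $a$ blocks of $P$. These families are $t$-intersecting, and for $a=1$ they are the $t$-stars.

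\begin{thm}\label{thm:complete}
For every $K,\eta>0$ there exists $k_0$ such that the following holds for all $k\ge k_0$, $1\le t\le K\log k$ and $k+t\le n\le k^2/\log^5k$. Every $t$-intersecting family $\m F\subset\Pi_{n,k}$ satisfies
\[
|\m F|\le(1+\eta)\max_a|\m F_{n,k,t,a}|.
\]
Furthermore, all but at most $\eta\max_a|\m F_{n,k,t,a}|$ members of $\m F$ lie in one family of the form $\m E(X,T,a)$.
\end{thm}

Some error term is necessary. For instance, $\m F_{n,k,t,2}$ remains $t$-intersecting if we add all partitions in which $[t+2]$ lies in one block.

\subsection{Our techniques}
We use the framework of~\cite{KKLS}, which builds on the spread approximation and peeling methods of Kupavskii and Zakharov~\cite{KZ} and Kupavskii~\cite{Kup}. In this framework, one finds a suitable representation of the objects and approximates the family by spread pieces. One then peels the kernels of these pieces repeatedly, reads the extremal structure from a heavy layer, and finally removes the error term. Since our $t$ is small, one round of spread approximation suffices, and the iteration takes place in the peeling. A lattice version of spreadness was used for subspaces by Ihringer and Kupavskii~\cite{IK}.

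Two features of $\Pi_n$ require new arguments. First, partitions with large blocks are far from spread when viewed as sets of pairs. We represent partitions by colorings instead, and couple two applications of the spread lemma. Second, $\Pi_n$ is not modular, and a reduced family of kernels can have size exponential in $t$. We control it by a shattering argument, which explains the term $a^2$.

\subsection{Organization of the paper}
Section~\ref{sec:overview} fixes the notation and outlines the proof. The plan of the remaining sections is part of that outline.

\section{Overview of the Proof}\label{sec:overview}

\subsection{Notations and basic notions}
Throughout the proofs, $K$ is fixed, $k$ is sufficiently large, and
\[
1\le t\le K\log k,\qquad k+t\le n\le k^2/\log^5k,\qquad q:=\lfloor k^{1/3}\rfloor.
\]
Asymptotic notation refers to $k\to\infty$, uniformly in $n$, $t$ and the families involved.

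We write $P|_I$ for the partition induced on $I$, and identify a partition of a subset of $[n]$ with its extension by singletons. The \emph{support} of $P$ is the union of its non-singleton blocks; it has at most $2\rk P$ points. An \emph{edge} of $P$ is a pair of points in one block. There are at most $(\rk P)^2$ edges. We write $P+uv$ for the result of merging the blocks of $u$ and $v$. For families $\m F,\m Q$ and a partition $Q$, put
\[
\m F[Q]=\{P\in\m F:P\ge Q\},\qquad \m F[\m Q]=\bigcup_{Q\in\m Q}\m F[Q].
\]
We will often use the identity
\begin{equation}\label{eq:split}
\rk P-\rk(P\wedge P')=\sum_{B\in P}\bigl(\#\{\text{blocks of }P'\text{ that meet }B\}-1\bigr).
\end{equation}

Put $s_j=S(n-j,k)$, with $s_j=0$ for $j>n-k$. Then $|\Pi_{n,k}[Q]|=s_{\rk Q}$. The formula $\sum_iS(k+i,k)z^i=\prod_{c=1}^k(1-cz)^{-1}$ gives
\begin{equation}\label{eq:stirling}
ks_{j+1}\le s_j,\qquad s_j\le k^2s_{j+1}\ \ (j<n-k),\qquad s_js_{j+2}\le s_{j+1}^2.
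\end{equation}
The last inequality holds because a convolution of geometric sequences is log-concave. Falling factorials satisfy $(m)_d\ge(m/e)^d$ for $0\le d\le m$.

\medskip\noindent\emph{Spreadness.} A non-empty family $\m G\subset\Pi_{n,k}[Q]$ is \emph{spread over $Q$} if
\[
|\m G[Y]|\le(6/k)^{\rk Y-\rk Q}|\m G|\qquad\text{for all }Y\ge Q.
\]
A \emph{kernel} of $\m F$ is a partition of rank at most $q$ over which some subfamily of $\m F$ is spread.

\subsection{A different point of view on the problem}
A \emph{coloring} is a map $x:[n]\to[k]$. Each member of $\Pi_{n,k}$ is the partition into color classes of $k!$ colorings. Two colorings $x,y$ place each point $v$ in the \emph{cell} $(x_v,y_v)$ of a $k\times k$ grid, and the blocks of the meet correspond to the occupied cells. So finding two partitions with a small meet amounts to placing most points in distinct cells. We call $x$ and $y$ \emph{orthogonal} if all $n$ cells are distinct.

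\subsection{Proof overview}
Let $\m F\subset\Pi_{n,k}$ be $t$-intersecting. The proof has four steps.
\begin{enumerate}
\item Using colorings, we show that the kernels of $\m F$ form a $t$-intersecting family (Section~\ref{sec:colorings}).
\item Almost every member of $\m F$ lies above a kernel. Repeated peeling reduces the ranks of the kernels to $t+O(1)$ (Section~\ref{sec:peeling}).
\item At most one rank contributes significantly. It has the form $t+a^2-a$, and it determines a family $\m E(X,T,a)$. This gives Theorem~\ref{thm:complete} (Section~\ref{sec:structure}).
\item When $a=1$, we show that the members outside the claimed extremal family exclude more partitions than they add. This gives Theorems~\ref{thm:main} and~\ref{thm:t} (Section~\ref{sec:completing}).
\end{enumerate}

\section{Representation of Partitions by Colorings}\label{sec:colorings}

We use the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, in the sharpened form of~\cite{FKNP,Tao}. A \emph{$\rho$-random} set contains each element independently with probability $\rho$.

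\begin{thm}[The spread lemma]\label{thm:spread}
There is an absolute constant $C_0\ge1$ with the following property. Let $m\ge2$, and let $\nu$ be a probability measure on the subsets of size at most $m$ of a finite set, such that $\nu(\{F:Y\subset F\})\le\kappa^{|Y|}$ for every $Y$. If $C_0\kappa\log m\le\rho\le1$, then a $\rho$-random set contains a member of $\supp\nu$ with probability at least $0.9$.
\end{thm}

Call a probability measure on $[k]^V$ \emph{diffuse} if for every $I\subset V$, each coloring of $I$ appears with probability at most $(60/k)^{|I|}$.

\begin{lem}\label{lem:orth}
Let $V\subset[n]$, and let $\nu,\nu'$ be diffuse measures on $[k]^V$. Let $E\subset[k]^2$ have at most $k/\log^3k$ cells in each row and each column. Then there exist $x\in\supp\nu$ and $y\in\supp\nu'$ such that the cells $(x_v,y_v)$, $v\in V$, are distinct and lie outside $E$.
\end{lem}

\begin{proof}
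Put $N=k^2/\log^5k$, $L=120C_0\log k$ and $\rho=L/k$.

\step{Step 1: Random lists.} Give each $v\in V$ an independent $\rho$-random list $\Lambda_v\subset[k]$. View colorings as subsets of $V\times[k]$ and apply Theorem~\ref{thm:spread} with $m=k^2$. With probability at least $0.9$, some $x\in\supp\nu$ satisfies $x_v\in\Lambda_v$ for all $v$. The same holds for $\nu'$.

Call a collection of lists \emph{regular} if each list has at most $2L$ colors and no color lies in more than $2N\rho$ lists. By Chernoff's inequality, $(\Lambda_v)$ is regular with probability $1-o(1)$.

\step{Step 2: Coupling two collections of lists.} We construct collections $(\Lambda_v)$ and $(\Lambda'_v)$ together, one point $v$ at a time. Suppose that both collections built so far are regular. Let $U$ be the union of $E$ and the rectangles $\Lambda_u\times\Lambda'_u$ for the earlier points $u$. Each row and column contains at most $\ell:=k/\log^3k+4LN\rho$ cells of $U$.

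Call lists $\Lambda,\Lambda'$ \emph{compatible} if $\Lambda\times\Lambda'$ misses $U$, or if one of them has more than $2L$ colors. A fixed list on either side is incompatible with a $\rho$-random list on the other side with probability at most
\[
2L\ell\rho=\frac{2L^2}{\log^3k}+\frac{8L^4}{\log^5k}\le\frac12.
\]
Hence the neighborhood of a non-empty set of lists has measure at least $1/2$, and the neighborhood of a set of measure greater than $1/2$ contains all lists. By the weighted form of Hall's theorem, there is a coupling of two $\rho$-random lists under which they are always compatible. We draw $(\Lambda_v,\Lambda'_v)$ from this coupling. If one of the earlier collections is not regular, we draw the two lists independently.

Conditionally on the past, each new list is $\rho$-random. So each of the two collections has the distribution of Step~1. With probability at least $0.8-o(1)$, both are regular and admit colorings $x\in\supp\nu$ and $y\in\supp\nu'$, respectively. In this event, the rectangles $\Lambda_v\times\Lambda'_v$ are pairwise disjoint and miss $E$, as required.
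\end{proof}

\begin{lem}\label{lem:meet}
Let $\m G,\m G'$ be spread over $Q,Q'$, respectively, where $\rk Q,\rk Q'\le q$. Then $P\wedge P'=Q\wedge Q'$ for some $P\in\m G$ and $P'\in\m G'$.
\end{lem}

\begin{proof}
Let $Z$ be the union of the supports of $Q$ and $Q'$, so $|Z|\le4q$, and put $V=[n]\setminus Z$. A pair that is not an edge of $Q$ is an edge of at most a $6/k$ fraction of $\m G$. Thus $\m G_0=\{P\in\m G:P|_Z=Q|_Z\}$ has size at least $(1-48q^2/k)|\m G|\ge|\m G|/2$.

Number the blocks of $Q|_Z$ by $1,\ldots,c$. Choose $P\in\m G_0$ uniformly. Color its blocks that meet $Z$ by these numbers, and color the other blocks by a uniformly random bijection with $\{c+1,\ldots,k\}$. The resulting coloring $x$ is deterministic on $Z$.

Consider a coloring $z$ of a non-empty set $I\subset V$ that uses $d$ colors larger than $c$. The event $x|_I=z$ forces $P\ge Y$ for a specific $Y\ge Q$ of rank $\rk Q+|I|-d$. It also prescribes the colors of $d$ further blocks. Its probability is therefore zero or at most
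\[
\frac{2(6/k)^{|I|-d}}{(k-c)_d}\le2(6/k)^{|I|}.
\]
So the law of $x|_V$ is diffuse. Define $y$ from $\m G'$ in the same way, and apply Lemma~\ref{lem:orth} with $E=\{(x_v,y_v):v\in Z\}$. In the meet of the two partitions obtained, every point of $V$ is a singleton, and the partition induced on $Z$ is that of $Q\wedge Q'$.
\end{proof}

\section{Spread Approximation and Iterated Peeling}\label{sec:peeling}

From now on, $\m F\subset\Pi_{n,k}$ is $t$-intersecting and $\m Q$ is the family of all its kernels.

\subsection{Spread approximation}

\begin{lem}\label{lem:approx}
The family $\m Q$ is $t$-intersecting, and $|\m F\setminus\m F[\m Q]|\le e^{-q}s_t$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:meet}. Suppose that $\m R=\m F\setminus\m F[\m Q]$ is non-empty, and choose $Q$ maximizing $(k/6)^{\rk Q}|\m R[Q]|$. Then $\m R[Q]$ is spread over $Q$. Since no member of $\m R$ lies above a kernel, $\rk Q>q$. By the choice of $Q$ and~\eqref{eq:stirling},
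\[
|\m R|\le(k/6)^{\rk Q}s_{\rk Q}\le6^{-q}s_0\le6^{-q}k^{2t}s_t\le e^{-q}s_t.\qedhere
\]
\end{proof}

\subsection{The peeling process}
A $t$-intersecting family $\m W\subset\Pi_n$ is \emph{reduced} if replacing any member by a strictly finer partition destroys the $t$-intersection property. A reduced family is an antichain. Starting from any $t$-intersecting family and making such replacements while they preserve the property, we reach a reduced family, called a \emph{reduction}. Each original member lies above a member of the reduction, and the maximum rank does not increase.

\begin{lem}\label{lem:branch}
Let $\m W$ be reduced, with all ranks at most $m$. If $\rk Y\ge t$, then at most $m^{2i}$ members of $\m W[Y]$ have rank $\rk Y+i$.
\end{lem}

\begin{proof}
We use induction on $i$; the case $i=0$ is trivial. Suppose that some member lies strictly above $Y$. It cannot be replaced by $Y$, so some $A\in\m W$ satisfies $\rk(A\wedge Y)<t$. Every $D\in\m W[Y]$ has $A\wedge D>A\wedge Y$. Hence $D\ge Y+uv$ for an edge $uv$ of $A$ that is not an edge of $Y$. There are at most $m^2$ such edges, and the induction hypothesis applies to each $Y+uv$.
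\end{proof}

The \emph{leader} of a block is its smallest point. A partition $A$ has exactly $\rk A$ non-leaders. If $Y\le A$, we call the leaders of $Y$ that are not leaders of $A$ \emph{new}. There are $\rk A-\rk Y$ of them.

\begin{prop}\label{prop:peel}
There exist $J=J(K)$ and a reduced $t$-intersecting family $\m W$, with all ranks at most $t+J$, such that $|\m F\setminus\m F[\m W]|\le2s_t/k$.
\end{prop}

\begin{proof}
Choose $J\ge8$ such that $K\log(j+1)\le j/8$ for all $j>J$. Let $\m W_{q-t}$ be a reduction of $\m Q$. For $j=q-t,\ldots,J+1$, delete from $\m W_j$ its members of rank $t+j$, and let $\m W_{j-1}$ be a reduction of the rest. Put $\m W=\m W_J$.

Consider step $j$, and fix a deleted member $A$, if there is one. A refinement of $A$ of rank $t$ is determined by its $j$ new leaders and by the leader assigned to each of its $t$ non-leaders. Each non-leader has at most $j+1$ options. So $A$ has at most $\binom{t+j}{j}(j+1)^t\le(t+1)^j(j+1)^t$ such refinements.

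Every deleted member lies above one of these refinements. By Lemma~\ref{lem:branch}, the number of partitions in $\Pi_{n,k}$ above the deleted members is at most
\[
(t+1)^j(j+1)^tq^{2j}s_{t+j}\le(j+1)^tk^{-j/4}s_t\le k^{-j/8}s_t.
\]
Summing over $j>J$ and adding the remainder from Lemma~\ref{lem:approx} completes the proof.
\end{proof}

\section{Finding a Simple Sub-Structure Within $\m W$}\label{sec:structure}

Let $\m W$ be given by Proposition~\ref{prop:peel}. For $0\le j\le J$, the \emph{layer} $\m L_j$ is the set of its members of rank $t+j$. Let $a(j)$ be the largest integer $a$ with $a^2-a\le j$. In this section, $C$ denotes constants that depend only on $K$ and may change from line to line.

\subsection{The size of a layer}
We need a multi-valued Sauer--Shelah lemma, a version of which is due to Daniely, Schapira and Shahaf~\cite{DSS}. We include the short proof. Fix $a\ge1$. A set $\m X\subset H^V$ \emph{shatters} $I\subset V$ if there are $(a+1)$-sets $H_v\subset H$ such that every vector in $\prod_{v\in I}H_v$ extends to a member of $\m X$.

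\begin{lem}\label{lem:shatter}
If $|V|=m$ and $\m X$ shatters no set of size $d+1$, then $|\m X|\le a^m(1+2^{|H|}m)^d$.
\end{lem}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Let $\m X'$ be obtained by deleting one coordinate. For each $(a+1)$-set $G\subset H$, let $\m X_G$ consist of the vectors in $\m X'$ that can be extended by every value in $G$. Since $b\le a+\binom b{a+1}$ for every integer $b\ge0$,
\[
|\m X|\le a|\m X'|+\sum_G|\m X_G|.
\]
Each $\m X_G$ shatters no set of size $d$. If $d=0$, it is empty and we are done by induction. Otherwise, with $u=1+2^{|H|}(m-1)$, induction gives $|\m X|\le a^mu^d+2^{|H|}a^{m-1}u^{d-1}\le a^m(u+2^{|H|})^d$.
\end{proof}

\begin{lem}\label{lem:layer}
Let $0\le j\le J$ and $a=a(j)$. For every partition $Y$,
\[
|\m L_j[Y]|\le(2t)^Ca^{t-\rk Y}.
\]
\end{lem}

\begin{proof}
Fix $A\in\m L_j[Y]$. For each $D\in\m L_j[Y]$, we have $Y\le D\wedge A\le A$ and $\rk(D\wedge A)\ge t$. By Lemma~\ref{lem:branch}, each value of $D\wedge A$ comes from at most $(t+J)^{2J}$ members $D$. It remains to count these values.

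The partition $D\wedge A$ has at most $j$ new leaders relative to $A$. We fix this set, at the cost of a factor $(t+J+1)^J$. The leaders of $D\wedge A$ are now known, and only the blocks of $A$ that contain a new leader are split. Let $H$ be the set of leaders of $D\wedge A$ in these blocks, so $|H|\le2j$. Let $V$ be the set of leaders of $Y$ that lie in these blocks and are not in $H$, so $|V|\le t+j-\rk Y$.

For $v\in V$, let $x^D_v\in H$ be the leader of the block of $v$ in $D\wedge A$. The vector $x^D$ determines $D\wedge A$. Let $\m X\subset H^V$ be the set of these vectors.

Suppose that $\m X$ shatters a set of size $4^J(a+1)^2$. Then there is a shattered set $I$ of size $(a+1)^2$ on which all the sets $H_v$ equal one set $G$. The points of $I$ lie in the block of $A$ that contains $G$. So two of them lie in one block of $D$ exactly when $x^D$ agrees on them. Choose $D,D'$ such that $(x^D_v,x^{D'}_v)$ runs over $G\times G$ as $v$ runs over $I$. Then $a+1$ blocks of $D$ each meet at least $a+1$ blocks of $D'$. By~\eqref{eq:split} and the definition of $a(j)$,
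\[
\rk(D\wedge D')\le t+j-a(a+1)<t,
\]
a contradiction. Lemma~\ref{lem:shatter} now gives the asserted bound.
\end{proof}

\subsection{The structure of a heavy layer}
Put
\[
M_a=S(t+a^2,a)\,s_{t+a^2-a},\qquad M=\max_{1\le a\le a(J)}M_a.
\]
Note that $M_1=s_t$ and $S(t+a^2,a)\ge a^t$.

\begin{prop}\label{prop:structure}
At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $|\m F\setminus\m F[T]|\le2s_t/k$ for some $T$ of rank $t$.
\item $|\m F|=o(M)$.
\item For some $2\le a\le a(J)$, we have $|\m F|\le M_a+o(M)$, and all but $o(M)$ members of $\m F$ lie in a family $\m E(X,T,a)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\m W$ has a member $T$ of rank $t$, then every member lies above $T$. Thus $\m W=\{T\}$ and (a) holds. Assume from now on that $\m L_0=\emptyset$.

Call $\m L_j$ \emph{heavy} if $|\m L_j|s_{t+j}\ge M/\log k$. All but $o(M)$ members of $\m F$ lie above a member of a heavy layer. We may therefore assume that a heavy layer exists, as otherwise (b) holds.

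\step{Step 1: A heavy layer is spread.} Let $\m L_j$ be heavy, and put $a=a(j)$. If $j>a^2-a$, then Lemma~\ref{lem:layer} and~\eqref{eq:stirling} give $|\m L_j|s_{t+j}\le(2t)^CM/k$, which is impossible. Hence $j=a^2-a$ and $a\ge2$.

Since $M\ge M_a$ and $M\ge s_t\ge k^2s_{t+j}$, we have $|\m L_j|\ge\max\{a^t,k^2\}/\log k$. Comparing this with Lemma~\ref{lem:layer} gives $\log k\le Ct$; in particular, $t\to\infty$. It follows that a uniformly random $D\in\m L_j$ satisfies
\begin{equation}\label{eq:layerspread}
\Pr[D\ge Y]\le t^Ca^{-\rk Y}\qquad\text{for every }Y.
\end{equation}

\step{Step 2: Large blocks are split into large parts.} Call a block \emph{large} if it has at least $\sqrt t$ points. We claim that for a small constant $\gamma=\gamma(K)>0$, the following hold for each $A\in\m W$.
\begin{enumerate}[label=(\roman*)]
\item $A$ has a block of size at least $\gamma t$.
\item For each large block $B$ of $A$, with probability at least $1-t^{-2}$, at least $a$ blocks of $D$ each contain at least $\gamma|B|$ points of $B$.
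\end{enumerate}

For (i), let $b$ be the largest block size of $A$. Each $D\wedge A$ is obtained by splitting at most $J$ blocks of $A$ into at most $J+1$ parts each. By Lemma~\ref{lem:branch}, $|\m L_j|\le t^C(J+1)^{Jb}$. Since $|\m L_j|\ge2^t/(Ct)$, this proves (i).

For (ii), put $b=|B|$ and $\alpha=(J+1)\gamma$. By~\eqref{eq:split}, $D|_B$ has at most $J+1$ parts, so its rank is at least $b-J-1$. If fewer than $a$ parts have size at least $\gamma b$, then the number of possibilities for $D|_B$ is at most
\[
(a-1)^b(J+1)^{\alpha b}\sum_{i\le\alpha b}\binom bi\le(a-\tfrac12)^b,
\]
provided that $\gamma$ is small enough. By~\eqref{eq:layerspread}, their total probability is at most $t^C(1-\frac1{2a})^{b}\le t^{-2}$.

\step{Step 3: Comparing two random members.} Let $\m L,\m L'$ be heavy layers, possibly equal, with parameters $a,a'$. Choose $D\in\m L$ and $D'\in\m L'$ independently and uniformly. Each has at most $t$ large blocks. So with probability $1-o(1)$, the conclusion of (ii) holds for every large block of $D'$ with respect to $D$, and for every large block of $D$ with respect to $D'$. Consider such a pair.

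By (i), $D$ has a block of size at least $\gamma t$. Hence $D'$ has $a'$ blocks of size at least $\gamma^2t$, and then $D$ has $a$ blocks of size at least $\gamma^3t$. Applying~\eqref{eq:split} to $D$ and to $D'$ gives
\[
a(a'-1)\le a^2-a,\qquad a'(a-1)\le a'^2-a'.
\]
Thus $a=a'$, so there is only one heavy layer, and both inequalities are equalities.

It follows that each of the $a$ blocks of $D$ just found meets exactly $a$ blocks of $D'$, and that no other block of $D$ is split. In particular, $D$ has no other large block. The same holds with $D$ and $D'$ interchanged. All parts of the split blocks have size at least $\gamma^4t\ge\sqrt t$, so they lie in large blocks of both partitions. Therefore the large blocks of $D$ and of $D'$ have the same union $X$. Outside $X$, each partition refines the other, so they induce the same partition $T$. Comparing ranks gives $|X|+\rk T=t+a^2$.

Fix $D$ for which this holds for a $1-o(1)$ fraction of the members $D'$. These members consist of $T$ and a partition of $X$ into $a$ blocks. Hence $|\m L|\le(1+o(1))S(t+a^2,a)$, and (c) follows.
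\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Suppose that $a\le a(J)$ and $M_a>0$, and let $Y$ be a partition of $[t+a^2]$ into $a$ blocks. At most $\binom a2s_{\rk Y+1}$ members of $\Pi_{n,k}[Y]$ merge two of these blocks. The others induce exactly $Y$ on $[t+a^2]$. Summing over $Y$, we get
\begin{equation}\label{eq:lower}
|\m F_{n,k,t,a}|\ge(1-a^2/k)M_a.
\end{equation}
This calculation uses no upper bound on $t$ or $n$. Thus $M\le(1+o(1))\max_a|\m F_{n,k,t,a}|$, and both assertions follow from Proposition~\ref{prop:structure}.
\end{proof}

\section{Completing the Proofs of Theorems~\ref{thm:main} and~\ref{thm:t}}\label{sec:completing}

We treat the two theorems together. In Theorem~\ref{thm:main}, we have $t=1$, and~\eqref{eq:threshold} holds with $\eta=1/2$ by~\eqref{eq:stirling}. In Theorem~\ref{thm:t}, \eqref{eq:threshold} and~\eqref{eq:stirling} give $2^{t+3}\le k^4$, so $t\le6\log k$ and $n\le3k$. In both cases, the previous sections apply with $K=6$. Let $\m F$ be a largest $t$-intersecting family, so that $|\m F|\ge s_t$.

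\subsection{Reduction to a counting statement}

\begin{lem}\label{lem:near}
There exists $T$ of rank $t$ such that $|\m F\setminus\m F[T]|\le e^{-q}s_t$.
\end{lem}

\begin{proof}
By~\eqref{eq:threshold}, $M_2=(2^{t+3}-1)s_{t+2}\le(1-\eta)s_t$. Put $\theta=s_{t+2}/s_t$, so $\theta\le\min\{2^{-t},k^{-2}\}$. For $3\le a\le a(J)$, the integer $i=(a^2-a)/2$ satisfies $a\le2^{i-1}$. By the log-concavity in~\eqref{eq:stirling},
\[
M_a\le a^{t+a^2}\theta^is_t\le a^{a^2}\theta s_t=o(s_t).
\]
Hence $M=s_t$, and cases (b) and (c) of Proposition~\ref{prop:structure} are impossible.

So $|\m F[T]|\ge s_t/2$ for some $T$ of rank $t$. For every $Y>T$,
\[
|\m F[Y]|\le s_{\rk Y}\le2k^{t-\rk Y}|\m F[T]|.
\]
Thus $\m F[T]$ is spread over $T$, and $T$ is a kernel. Since $\m Q$ is $t$-intersecting, every kernel lies above $T$. The assertion follows from Lemma~\ref{lem:approx}.
\end{proof}

Let $\m E$ be the star $\Pi_{n,k}[T]$. In the case of Theorem~\ref{thm:main}, add to $\m E$ all partitions with a block of size larger than $k$. In both cases, $\m E$ is $t$-intersecting. Put $\m G=\m F\setminus\m E$ and
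\[
\m N=\{P\in\Pi_{n,k}[T]:\ \rk(P\wedge A)<t\text{ for some }A\in\m G\}.
\]
Then $|\m G|\le e^{-q}s_t$ and $|\m F|\le|\m E|-|\m N|+|\m G|$. We will prove that
\begin{equation}\label{eq:goal}
\m G\ne\emptyset\quad\Longrightarrow\quad|\m N|>|\m G|.
\end{equation}
By the maximality of $|\m F|$, this gives $\m F=\m E$ and proves both theorems. Assume from now on that $\m G\neq\emptyset$.

\subsection{The range $n\le k\log^2k$}
This range contains Conjecture~\ref{conj} and Theorem~\ref{thm:t}. Here, one member of $\m G$ already excludes enough partitions. We start with a switching lemma.

\begin{lem}\label{lem:switch}
Let $\Gamma$ be a graph on $v_1,\ldots,v_m$, in which $v_i$ has $d_i<k$ earlier neighbors. Then at least $S(m,k)\prod_i(1-d_i/k)$ partitions of its vertices into $k$ blocks have all blocks independent.
\end{lem}

\begin{proof}
Let $\m P_i$ be the set of partitions of all $m$ vertices into $k$ blocks in which no block contains an edge of $\Gamma$ spanned by $v_1,\ldots,v_i$. In a member of $\m P_{i-1}\setminus\m P_i$, the vertex $v_i$ is not a singleton. We can move it to any of at least $k-d_i$ blocks that contain none of its earlier neighbors, obtaining a member of $\m P_i$. Each result arises at most $d_i$ times. So $(k-d_i)(|\m P_{i-1}|-|\m P_i|)\le d_i|\m P_i|$, that is, $|\m P_i|\ge(1-d_i/k)|\m P_{i-1}|$.
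\end{proof}

Put $b_0=\log^3k$, and call a block \emph{long} if its size exceeds $b_0$. Let $w(A)$ be the number of points in the long blocks of $A$. Choose $A\in\m G$ minimizing $w:=w(A)$.

\step{Step 1: Bounding $|\m N|$ from below.} We show that
\begin{equation}\label{eq:N}
|\m N|\ge e^{-q/4-w}s_t.
\end{equation}
Since $A\not\ge T$, we have $\rk(A\wedge T)\le t-1$. For a set $B$, let $m_B$ be the number of blocks of $T$ that meet it. If $m_B\le k$ for every block $B$ of $A$, put $Z=\emptyset$. This is always the case in Theorem~\ref{thm:main}.

Otherwise, we are in the setting of Theorem~\ref{thm:t}, so $\rk A\le k+t-2$, and exactly one block $B$ has $m_B>k$. Let $Z\subset B$ consist of $m_B-k$ singletons of $T$. Such a set exists because $T$ has at most $t\le k$ other blocks. The blocks of $A$ other than $B$ have total rank $\rk A-|B|+1$, so
\[
\rk(A\wedge T)+|Z|\le(|B|-m_B)+(\rk A-|B|+1)+(m_B-k)\le t-1.
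\]

In either case, let $A'$ be obtained from $A$ by turning the points of $Z$ into singletons. Every block $B$ of $A'$ has $m_B\le k$. Let $\Gamma$ be the graph on the $n-t$ blocks of $T$ in which two are adjacent if they meet a common block of $A'$. A partition of $\Gamma$ into $k$ independent sets gives a member $P\in\Pi_{n,k}[T]$ with $P\wedge A'=T\wedge A'$. Then
\[
\rk(P\wedge A)\le\rk(T\wedge A')+|Z|\le t-1,
\]
so $P\in\m N$.

Order the vertices of $\Gamma$ with the non-singleton blocks of $T$ first. Each of these has fewer than $t$ earlier neighbors. For the singletons of $T$ inside one block $B$ of $A'$, the numbers of earlier neighbors are distinct and less than $m_B$. Lemma~\ref{lem:switch} gives
\[
|\m N|\ge s_t\,(1-t/k)^t\prod_{B\in A'}\frac{(k)_{m_B}}{k^{m_B}}.
\]
The factor of a long block $B$ is at least $e^{-|B|}$. The factor of any other block is at least $e^{-2b_0|B|/k}$. Since $2b_0n/k\le2\log^5k=o(q)$ and $(1-t/k)^t\ge1/2$, this proves~\eqref{eq:N}.

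\step{Step 2: Bounding $|\m G|$ from above.} If $w\le q/2$, then~\eqref{eq:N} gives $|\m N|>e^{-q}s_t\ge|\m G|$. Suppose that $w>q/2$.

We count the members of $\Pi_{n,k}$ whose long blocks cover exactly $u\ge w$ points. If there are $\ell\le u/b_0$ long blocks, they can be chosen in at most $\binom nu\ell^u\le(en/b_0)^u$ ways. Each choice has at most $s_{u-\ell}\le k^{t+\ell-u}s_t$ completions. Summing over $\ell$, the count is at most
\[
u\,k^{t+u/b_0}\Bigl(\frac{en}{kb_0}\Bigr)^us_t\le\Bigl(\frac{e^2}{\log k}\Bigr)^us_t\le e^{-3u}s_t.
\]
By the minimality of $w$, we get $|\m G|\le e^{-2w}s_t$. On the other hand, \eqref{eq:N} gives $|\m N|\ge e^{-3w/2}s_t$. This proves~\eqref{eq:goal}.

\subsection{The range $n>k\log^2k$}
Here $t=1$, and we may assume that the only edge of $T$ is $\{1,2\}$. One member of $\m G$ may now exclude too few partitions, so we use a spread subfamily of $\m G$.

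Put $\lambda=n/k$ and $b_1=k/\log^3k$, so that $\lambda=o(b_1)$. Let $\mu$ be the uniform measure on $[k]^n$, and let $\m G^*$ be the set of colorings that represent members of $\m G$. Each $x\in\m G^*$ has $x_1\ne x_2$ and uses every color at most $k$ times. Put
\[
\delta=\mu(\m G^*)=k!\,|\m G|/k^n\le e^{-q}.
\]
Let $\m N^*$ be the set of colorings $y$ with $y_1=y_2$ that are orthogonal to some member of $\m G^*$. Exactly $k!\,|\m N|$ of them are surjective. For a partial coloring $z$, we write $|z|$ for the size of its domain and $\m X[z]$ for the set of its extensions in a family $\m X$.

\step{Step 1: Finding a diffuse subfamily.} For $x\in\m G^*$, let $h(x)$ be the restriction of $x$ to its color classes of size larger than $b_1$. Summing over all possible values $h$ of $h(x)$, we have
\[
\sum_h(e^4/k)^{|h|}\le\Bigl(1+\sum_{b>b_1}\binom nb(e^4/k)^b\Bigr)^k\le\Bigl(1+\sum_{b>b_1}2^{-b}\Bigr)^k\le2.
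\]
So for some $h$, the family $\m X=\{x\in\m G^*:h(x)=h\}$ has measure at least $\frac\delta2(e^4/k)^{|h|}$.

Among the extensions $z$ of $h$ whose domain contains $1$ and $2$, choose one maximizing $(k/e^4)^{|z|}\mu(\m X[z])$. Let $Z$ be its domain, and put $V=[n]\setminus Z$. By maximality, the uniform measure on $\m X[z]$ induces a diffuse measure on $[k]^V$.

Extending $h$ only by the most popular colors at $1$ and $2$ shows that the maximum is at least $\delta/(2e^8)$. It is also at most $e^{-4|Z|}$. Hence
\begin{equation}\label{eq:Z}
e^{-|Z|}\ge\delta^{1/4}/9.
\end{equation}

\step{Step 2: Bounding $\mu(\m N^*)$ from below.} Call a coloring $z'$ of $Z$ \emph{good} if it is injective on every color class of $z$, satisfies $z'_1=z'_2$, and uses each color at most $b_1$ times.

A uniformly random $z'$ has the first property with probability at least $e^{-|Z|}$. Condition on this event. The classes of $z$ are then colored by independent random injections, so $z'_1=z'_2$ with probability $1/k$. The number of uses of a fixed color is a sum of independent indicators with total mean at most $\lambda$. So the third property fails with probability at most $k(e\lambda/b_1)^{b_1}\le1/(2k)$. Thus at least an $e^{-|Z|}/(2k)$ fraction of all $z'$ are good.

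We claim that at least half of the extensions of a good $z'$ belong to $\m N^*$. Otherwise, the uniform measure on its extensions outside $\m N^*$ induces a diffuse measure on $[k]^V$. Let
\[
E=\{(z_v,z'_v):v\in Z,\ z_v\text{ is not a color of }h\}.
\]
This set has at most $b_1$ cells in each row and column. Lemma~\ref{lem:orth} gives $x\in\m X[z]$ and an extension $y\notin\m N^*$ of $z'$ whose cells on $V$ are distinct and avoid $E$. The coloring $x$ uses no color of $h$ on $V$, so these cells avoid all the cells of $Z$. The cells of $Z$ are distinct because $z'$ is good. Hence $x$ and $y$ are orthogonal, a contradiction.

By~\eqref{eq:Z}, it follows that $\mu(\m N^*)\ge\delta^{1/4}/(36k)$.

\step{Step 3: Passing to surjective colorings.} Let $N_j$ be the number of members of $\m N^*$ that use exactly $j$ colors. For $j<k$, such a member has a color class of size at least $\lambda$. Give an unused color to a non-empty proper subset of this class that avoids $1$ and $2$. This can be done in at least $2^{\lambda-3}-1$ ways, and the result is a member of $\m N^*$ with $j+1$ colors. Each result arises at most $k^2$ times.

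As $\lambda>\log^2k$, we get $N_j\le N_{j+1}/2$. So at least half of the members of $\m N^*$ are surjective. Since $\delta\le e^{-q}$,
\[
\frac{k!\,|\m N|}{k^n}\ge\frac{\delta^{1/4}}{72k}>\delta=\frac{k!\,|\m G|}{k^n}.
\]
This proves~\eqref{eq:goal}, and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:t}.\qed

\end{document}
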